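# A short proof that the homology of semialgebraic sets is computable in weak exponential time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bürgisser, Cucker and Tonelli-Cueto proved that a stable numerical algorithm computes the integral homology of a semialgebraic set, given by an arbitrary Boolean formula, in weak exponential time. We give a short, self-contained proof with better bounds. We label small cubes by sign vectors, and join two labelled cubes when they are close and their labels are comparable. Doing this at two scales gives two nested clique complexes. The homology of the set is the image of the homology of the smaller complex in that of the larger one.

## 1. Introduction

### Setting

Let $n\ge2$ and $q\ge1$. Let $p=(p_1,\dots,p_q)$ be real polynomials in $n$ variables with $\deg p_i\le d_i$, where $d_i\ge1$. Put $D=\max d_i$ and $N=\sum_i\binom{n+d_i}{n}$, so that
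$$\max\{q,n+1,D\}\le N\le q(D+1)^n.$$
A Boolean formula $\Phi$ in the atoms $p_i<0$, $p_i\le0$, $p_i=0$, $p_i\ge0$, $p_i>0$ defines a set $W(p,\Phi)\subseteq\mathbb R^n$. The input size is $\operatorname{size}(p,\Phi)=N+\operatorname{size}(\Phi)$. Cost is the number of real arithmetic operations and comparisons. Homology has integer coefficients.

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the **maximum** norm. The Weyl norm of a form $\sum h_\alpha X^\alpha$ of degree $d$ is given by $\|h\|_W^2=\sum\binom d\alpha^{-1}h_\alpha^2$. It is invariant under orthogonal changes of variables. For tuples one adds the squares, and inhomogeneous polynomials are first homogenized.

For a matrix $B$, put $s(B)=\min_{|w|=1}|B^{\mathsf T}w|$. This function is 1-Lipschitz for the spectral norm, and it vanishes unless $B$ is surjective. For surjective $B$, the right inverse $B^\dagger=B^{\mathsf T}(BB^{\mathsf T})^{-1}$ has spectral norm $1/s(B)$.

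Let $f_0=\|p\|_WX_0$, and let $f_i$ be the homogenization of $p_i$ in degree $d_i$. Let $\mathcal L$ be the family of nonempty subsets of $\{0,\dots,q\}$ with at most $n+1$ elements, so $|\mathcal L|\le(q+1)^{n+1}$. A subscript $L$ selects the components in $L$. The condition number $\kappa=\overline\kappa_{\rm aff}(p)\in[1,\infty]$ of [BCT1, BCT2] is
$$\kappa=\max_{L\in\mathcal L,\ u\in\mathbb S^n}\kappa(f_L,u),\qquad
\kappa(f_L,u)=\frac{\|f_L\|_W}{\sqrt{|f_L(u)|^2+s(\Delta^{-1}\mathrm D_uf_L)^2}} .$$
Here $\mathrm D_u$ is the derivative along the sphere, and $\Delta=\operatorname{diag}(\sqrt{d_i})_{i\in L}$ with $d_0=1$. If some $p_i$ is zero, then $\kappa=\infty$. As in [BCT2], nothing is claimed when $\kappa=\infty$.

### The result

**Theorem 1.** *There is an algorithm that, given $(p,\Phi)$ with $\kappa<\infty$, computes the Betti numbers and torsion coefficients of $W(p,\Phi)$. It has the following properties.*

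* **(a)** *Its cost is at most $\operatorname{size}(\Phi)\,2^{O(n^2)}(qD\kappa)^{O(n)}$.*
* **(b)** *Let $p$ be uniform on the Weyl unit sphere and let $t\ge1$. With probability at least $1-1/t$, the cost is at most $\operatorname{size}(\Phi)\,2^{O(n^2)}N^{O(n)}t^{O(1)}$.*
* **(c)** *It is numerically stable. The coefficients of $p$ are used only to evaluate the normalized polynomials and their first derivatives. The output is exactly correct if the coefficients are read, and these evaluations performed, in floating point with $O(\log(N\kappa))$ bits. All other steps are exact computations with integers.*

This contains the main theorem of [BCT2].

**Corollary** ([BCT2, Theorem 1.1]). *A stable numerical algorithm computes the homology groups of $W(p,\Phi)$ with cost at most*

* **(i)** $\operatorname{size}(\Phi)\,q^{O(n)}(nD\kappa)^{O(n^2)}$.

*For $p$ uniform on the Weyl unit sphere, its cost is at most*

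* **(ii)** $\operatorname{size}(\Phi)\,q^{O(n)}(nD)^{O(n^3)}$ *with probability at least* $1-(nqD)^{-n}$;
* **(iii)** $2^{O(\operatorname{size}(p,\Phi)^{1+2/D})}$ *with probability at least* $1-2^{-\operatorname{size}(p,\Phi)}$.

*Proof.* Part (i) follows from (a). For (ii), take $t=(nqD)^n$ in (b). Since $N\le q(D+1)^n$, this gives the stronger bound $\operatorname{size}(\Phi)\,q^{O(n)}(2D)^{O(n^2)}$.

For (iii), put $m=\operatorname{size}(p,\Phi)$ and take $t=2^m$. Since $n\log N\le n^2+\log^2N$, the cost is $2^{O(m+n^2)}$. If $D=1$, then $n^2\le m^2$. If $D\ge2$, then $n^2\le2N$, and we get the stronger bound $2^{O(m)}$. ∎

### Previous work

Cylindrical algebraic decomposition computes the homology for every input at cost $(qD)^{2^{O(n)}}$ [SS]. Singly exponential algorithms valid for every input are known for homology in a fixed range of low degrees [Ba, BK].

Weak exponential time means singly exponential cost outside an exponentially small set of inputs. It was achieved for projective varieties by Cucker, Krick and Shub [CKS], and for basic semialgebraic sets by Bürgisser, Cucker and Lairez [BCL]. Bürgisser, Cucker and Tonelli-Cueto then treated formulas without negations or strict inequalities [BCT1], and finally all formulas [BCT2].

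The proof in [BCT2] has four stages:

1. It replaces the set by a compact one using the Gabrielov–Vorobjov theorem [GV], made quantitative through Whitney stratifications and Thom's first isotopy lemma.
2. It samples the basic pieces using reach estimates, Smale's $\gamma$-invariant and the Niyogi–Smale–Weinberger theorem [NSW].
3. It glues the pieces using a quantitative Durfee theorem, the nerve theorem and Mayer–Vietoris arguments.
4. It bounds the tail of $\kappa$ through the volume of a tube around an algebraic hypersurface.

The thesis [TC] reworks this proof with the same underlying ideas. Related work changes the norm in the grid method [CET2], proposes an adaptive grid for basic sets with a conjectural total cost [Han], and proves piecewise linear approximations of smooth zero sets correct [BW]. I know of no earlier proof for arbitrary formulas that avoids the route above.

### What is new

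The new ingredient is Theorem 4, which describes the homology of an arbitrary union of sign conditions by two sign-labelled clique complexes. Its proof consists of one ordinary differential equation, two maps and two homotopies. None of the tools in stages 1–4 is used, and no lemma is taken from those papers. Strict inequalities and negations need no special treatment. The exponent of $D\kappa$ also drops from $O(n^2)$ to $O(n)$.

Our subdivision is adaptive, which matters for (ii). Inserting a tail bound of the form $\Pr(\kappa\ge t)\le C/t$ into (i) gives an exponent of $q$ of order at least $n^3$. We obtain the stated exponent $O(n)$ by bounding the expected number of cubes instead.

Several ideas are borrowed. Reading homology as an image between two scales comes from persistence theory [CL, CEH, CO]. Chains in posets and carrier arguments are standard in combinatorial topology [Bj]. Lifting vector fields by a partition of unity is Ehresmann's method. Counting cubes by an integral is continuous amortization [BKY], which was combined with local condition numbers in [CET1, Han].

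Beyond elementary analysis and topology, we use two standard facts:

* The Smith normal form of an integer matrix, with its unimodular transformations, is computable in polynomial time [KB].
* A semialgebraic subset of $\mathbb R^n$ has no homology above degree $n$. This serves only to stop the output at $H_n$.

## 2. Normalization and a local scale

Let $X=\{x\in\mathbb R^{n+1}:\|x\|=1\}$ be the boundary of the cube, and let $\Omega=\{x:\|x\|>1/2\}$. Put $\Lambda=24(n+1)D^2$. For $x\ne0$ define
$$F_i(x)=\frac{f_i(x/|x|)}{\Lambda\|f_i\|_W}\quad(0\le i\le q),\qquad
\delta(x)=\min_{L\in\mathcal L}\max\Big\{\|F_L(x)\|,\ \frac{s(dF_L(x))}{n}\Big\}.\tag{1}$$

Let $A\subseteq\{-1,0,1\}^{q+1}$ consist of the sign vectors $\sigma$ such that $\sigma_0=1$ and $(\sigma_1,\dots,\sigma_q)$ satisfies $\Phi$. The map $x\mapsto(x_1,\dots,x_n)/x_0$ is a homeomorphism from
$$S=\{x\in X:\operatorname{sgn}F(x)\in A\}$$
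onto $W(p,\Phi)$. We compute the homology of $S$.

**Lemma 2.**

* **(a)** *On $\Omega$ we have $\delta<1$. On each convex subset of $\Omega$, the maps $F$ and $\delta$ are 1-Lipschitz for $\|\cdot\|$, and*
$$\|F(x)-F(c)-dF(c)(x-c)\|\le\tfrac12\|x-c\|^2 .$$
* **(b)** *For $u\in\mathbb S^n$ and $t>0$,*
$$\delta(u)^{-1}\le2n\Lambda\max_{L\in\mathcal L}\kappa(f_L,u),\qquad \delta(tu)\ge\frac{\delta(u)}{\max\{1,t\}}.$$
* **(c)** *The set $L(x)=\{i:|F_i(x)|<\delta(x)\}$ has at most $n$ elements. If it is nonempty, then $s(dF_{L(x)}(x))\ge n\delta(x)$.*

*Proof.* (a) Write $f_i(x)=\langle T,x^{\otimes d}\rangle$, where $d=d_i$ and $T$ is a symmetric tensor. Then $|T|=\|f_i\|_W$. The first two derivatives of $u=x/|x|$ in a direction $v$ with $|v|=1$ are
$$u'=\frac{v-\langle u,v\rangle u}{|x|},\qquad u''=\frac{3\langle u,v\rangle^2u-u-2\langle u,v\rangle v}{|x|^2}.$$
On $\Omega$ their lengths are at most $2$ and $24$. So the first two derivatives of $u^{\otimes d}$ have lengths at most $2d$ and $4d(d-1)+24d\le24d^2$. Hence $|F_i|$, $|\nabla F_i|$ and the spectral norm of the Hessian of $F_i$ are all at most $1/(n+1)$.

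Taking a singleton $L$ in (1) gives $\delta<1$. Since $|v|\le\sqrt{n+1}\,\|v\|$, we get the claims about $F$. For the same reason, $dF_L$ is 1-Lipschitz from the maximum norm to the spectral norm when $|L|\le n+1$. Therefore $\delta$ is 1-Lipschitz.

(b) The map $dF_L(u)$ vanishes on $u$. On $u^\perp$ it equals $\mathrm D_uf_L$ with row $i$ divided by $\Lambda\|f_i\|_W$. Consequently
$$|f_L(u)|\le\Lambda\|f_L\|_W\,\|F_L(u)\|,\qquad s(\Delta^{-1}\mathrm D_uf_L)\le\Lambda\|f_L\|_W\,s(dF_L(u)).$$
Choosing $L$ to attain the minimum in (1) gives the first inequality. The second follows from $F(tu)=F(u)$ and $dF(tu)=dF(u)/t$.

(c) By (1), every $L\in\mathcal L$ contained in $L(x)$ has $s(dF_L(x))\ge n\delta(x)>0$. Since $dF(x)x=0$, the rank of $dF(x)$ is at most $n$. So no such $L$ has $n+1$ elements. ∎

By (b), $\kappa<\infty$ implies that $\delta>0$ everywhere. Sections 3–5 assume only that $\delta>0$.

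## 3. Correcting signs

If $y$ is close to $F(x)$, we can move $x$ slightly so that $F$ takes exactly the signs of $y$. We need to do this continuously in $(x,y)$. For $c\in X$ and $R>0$, put
$$Z(c,R)=\operatorname{conv}\{(x,y):\|x-c\|\le R,\ \|y-F(x)\|\le R^2\}.$$

**Lemma 3.** *Let $U=\{(x,y):\|x\|>3/4,\ \|y-F(x)\|<\delta(x)^2/16\}$. There is a continuous map $\rho:U\to X$ with the following properties.*

* **(a)** *$\operatorname{sgn}F(\rho(x,y))=\operatorname{sgn}y$, and $\rho(x,F(x))=x$ for $x\in X$.*
* **(b)** *If $c\in X$ and $0<R\le\delta(c)/10$, then $Z(c,R)\subseteq U$, and $\|\rho(z)-c\|\le3R$ for all $z\in Z(c,R)$.*

*Proof.* We first construct linear maps $V(x):\mathbb R^{q+1}\to\mathbb R^{n+1}$, smooth in $x\in\Omega$, such that for all $w$
$$\|V(x)w\|\le\frac{\|w\|}{\delta(x)},\qquad dF_i(x)V(x)w=w_i\ \text{ whenever }|F_i(x)|\le\frac{\delta(x)}2.\tag{2}$$
Near a point $z\in\Omega$, take $V(x)w=dF_L(x)^\dagger w_L$ with $L=L(z)$, or $V=0$ if $L(z)$ is empty. By Lemma 2(c), its operator norm for $\|\cdot\|$ at $z$ is at most $\sqrt n/(n\delta(z))<1/\delta(z)$. Also $|F_i|>\delta/2$ near $z$ for every $i\notin L$. So (2) holds near $z$. Both conditions in (2) are convex in $V(x)$, so a smooth partition of unity glues the local choices.

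(a) Given $(x,y)\in U$, put $w=y-F(x)$ and $\delta_0=\delta(x)$, and solve
$$\gamma'(t)=V(\gamma(t))\,w,\qquad\gamma(0)=x.$$
The closed $\|\cdot\|$-ball of radius $\delta_0/8$ about $x$ lies in $\Omega$. On it $\delta\ge7\delta_0/8$, so the speed is at most $2\|w\|/\delta_0<\delta_0/8$. Thus $\gamma$ exists on $[0,1]$, stays in this ball, and satisfies
$$\|\gamma(1)-x\|\le2\|w\|/\delta_0.\tag{3}$$
For each index $i$ there are two cases.

* If $|F_i(x)|\le\delta_0/4$, then $|F_i|\le3\delta_0/8\le\delta/2$ along $\gamma$. By (2), $F_i(\gamma(1))=F_i(x)+w_i=y_i$.
* If $|F_i(x)|>\delta_0/4$, then $F_i(\gamma(1))$ and $y_i$ have the same sign, because both are within $\delta_0/8$ of $F_i(x)$.

Set $\rho(x,y)=\gamma(1)/\|\gamma(1)\|$. This rescaling does not change $F$. The map $\rho$ is continuous because solutions depend continuously on $(x,w)$. If $w=0$, then $\gamma$ is constant. This proves (a).

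(b) By Lemma 2(a), the points generating $Z(c,R)$ satisfy the convex conditions
$$\|x-c\|\le R,\qquad\|y-F(c)-dF(c)(x-c)\|\le\tfrac32R^2.$$
So every $(x,y)\in Z(c,R)$ satisfies them too. It follows that $\|y-F(x)\|\le2R^2$, $\delta(x)\ge9R$ and $\|x\|>9/10$. Hence $(x,y)\in U$, and (3) gives $\|\gamma(1)-c\|\le R+4R/9$. Since $\|c\|=1$, the rescaling moves $\gamma(1)$ by at most $\|\gamma(1)-c\|$. Therefore $\|\rho(x,y)-c\|\le3R$. ∎

## 4. The algorithm

Order sign vectors by declaring $\sigma\preceq\sigma'$ if $\sigma_i\in\{0,\sigma'_i\}$ for all $i$. A *cube* is a closed $n$-dimensional dyadic subcube of a facet of $X$. Its *radius* is half its side length.

**Step 1: subdivide.** Start with the $2(n+1)$ facets of $X$. For a cube $Q$ with centre $c$ and radius $r$, compute dyadic rational approximations $a$ of $F(c)$ and $J$ of $dF(c)$, with error at most
$$\eta=r^2/(2n+4)$$
in each entry. Let $\tilde\delta$ be the expression (1) for $\delta(c)$ with $a,J$ in place of $F(c),dF(c)$. If $\tilde\delta>2001r$, keep $Q$. Otherwise split it into $2^n$ cubes of radius $r/2$ and treat these in the same way.

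**Step 2: label.** For each kept cube $Q$, put $P(x)=a+J(x-c)$. Call a sign vector $\sigma$ a *label* of $Q$ if the following linear inequalities have a solution $x\in Q$:
$$|P_i(x)|\le r^2\ \text{ when }\sigma_i=0,\qquad\sigma_iP_i(x)\ge-r^2\ \text{ when }\sigma_i\ne0.\tag{4}$$

**Step 3: connect.** A *vertex* is a pair $v=(Q_v,\sigma_v)$, where $Q_v$ is a kept cube and $\sigma_v$ is a label of $Q_v$ that lies in $A$. Write $c_v$ and $r_v$ for the centre and radius of $Q_v$. For $\lambda\in\{2,60\}$, let $K_\lambda$ be the simplicial complex whose simplices are the sets of vertices in which every pair $v,w$ satisfies
$$\|c_v-c_w\|\le\lambda(r_v+r_w)\quad\text{and}\quad\sigma_v,\sigma_w\text{ are comparable}.$$
List the simplices of dimension at most $n+1$.

**Step 4: output** the image of $H_k(K_2)\to H_k(K_{60})$ for $0\le k\le n$.

To see the role of comparability, consider the two open half-axes $\{x=0,\,y>0\}$ and $\{x>0,\,y=0\}$ in the plane. No distance threshold separates them. But their signs $(0,+)$ and $(+,0)$ are incomparable, so no edge joins them.

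### Sizes of the cubes

We have $|\tilde\delta-\delta(c)|\le(n+1)\eta\le r$. So a cube is kept only if $\delta(c)>2000r$, and split only if $\delta(c)\le2002r$. Step 1 therefore terminates, since $\min_X\delta>0$.

No facet is kept, since $\delta<1$. So each kept cube has a parent of radius $2r$ that was split, and on this parent $\delta\le2002\cdot2r+2r$. Thus every kept cube satisfies
$$2000r<\delta(c),\qquad\delta\le5000r\ \text{ on }Q.\tag{5}$$

For two kept cubes, we claim that
$$\|c-c'\|\le60(r+r')\quad\Longrightarrow\quad r'\le2r.\tag{6}$$
Indeed, $r,r'<1/2000$, so the segment $[c,c']$ lies in $\Omega$. Hence $2000r'<\delta(c')\le5000r+60(r+r')$, which gives $r'<4r$. Both radii are powers of 2, so $r'\le2r$.

### Properties of the labels

On a kept cube $Q$, Lemma 2(a) gives $\|P-F\|\le r^2/2+(n+2)\eta=r^2$. This has three consequences.

**(L1)** *For every $x\in Q$, the vector $\operatorname{sgn}F(x)$ is a label of $Q$.* The point $x$ itself solves (4).

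**(L2)** *Every label $\sigma$ has a **witness**: a pair $(x,y)$ with $x\in Q$, $\operatorname{sgn}y=\sigma$ and $\|y-F(x)\|\le3r^2$.* Take a solution $x$ of (4). Put $y_i=0$ if $\sigma_i=0$, and $y_i=P_i(x)+2\sigma_ir^2$ otherwise.

**(L3)** *The labels of $Q$ lie among at most $3^n$ candidates that can be read off from $a$.* A witness has $\|y-a\|\le3r^2+r+\eta\le2r$. So $\sigma_i=\operatorname{sgn}a_i$ unless $|a_i|\le2r$. The exceptional indices satisfy $|F_i(c)|\le3r<\delta(c)$, and by Lemma 2(c) there are at most $n$ of them.

## 5. Correctness

**Theorem 4.** *Let $\iota:K_2\to K_{60}$ be the inclusion. For every $k$, the image of $\iota_*:H_k(K_2)\to H_k(K_{60})$ is isomorphic to $H_k(S)$.*

*Proof.* We identify complexes with their geometric realizations. We construct maps
$$S\xrightarrow{\ \varphi\ }K_2\xrightarrow{\ \iota\ }K_{60}\xrightarrow{\ g\ }S
\qquad\text{with}\qquad g\iota\varphi\simeq\mathrm{id}_S,\qquad\iota\varphi g\iota\simeq\iota .$$
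This suffices. The first homotopy shows that $(\iota\varphi)_*$ is injective, and the second shows that it has the same image as $\iota_*$.

We use the following fact, which is checked one coordinate at a time.

> $(*)$ If the sign vectors of $y_1,\dots,y_j$ have a greatest element $\sigma$, then every combination of $y_1,\dots,y_j$ with positive coefficients has sign vector $\sigma$.

The labels of the vertices of a simplex $\tau$ form a chain. Denote the greatest one by $\sigma_\tau\in A$.

**The map $g$.** Choose a witness $(x_v,y_v)$ for each vertex $v$. Let $\psi:K_{60}\to\mathbb R^{n+1}\times\mathbb R^{q+1}$ send each vertex to its witness and be affine on each simplex.

Let $v,w$ be vertices of a simplex $\tau$ of $K_\lambda$. By (6), $r_w\le2r_v$. Hence $\|x_w-c_v\|\le(3\lambda+2)r_v$ and $\|y_w-F(x_w)\|\le12r_v^2$. Therefore
$$\psi(\tau)\subseteq Z\big(c_v,(3\lambda+2)r_v\big)\quad\text{for every vertex }v\text{ of }\tau.\tag{7}$$
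By (5), $(3\lambda+2)r_v\le182r_v\le\delta(c_v)/10$. So Lemma 3 applies, and $g=\rho\psi$ is defined and continuous.

By $(*)$ and Lemma 3(a), $\operatorname{sgn}F(g(\xi))=\sigma_\tau$ for $\xi$ in the relative interior of $\tau$. Thus $g$ maps into $S$. Moreover, let $\xi$ be any point of a simplex $\tau$ of $K_2$, and let $v$ be a vertex of $\tau$. Using (7) and Lemma 3(b), we get
$$\operatorname{sgn}F(g(\xi))\preceq\sigma_\tau,\qquad\|g(\xi)-c_v\|\le24r_v.\tag{8}$$

**The map $\varphi$.** For a vertex $v$ with label $\sigma$, define a continuous function on $S$ by
$$h_v(x)=\big(2r_v-\|x-c_v\|\big)_+\cdot\Big(\min_{i:\,\sigma_i\ne0}\sigma_iF_i(x)-\max_{i:\,\sigma_i=0}|F_i(x)|\Big)_+ .$$
Here $t_+=\max\{t,0\}$, and an empty maximum is $0$. The minimum is over a nonempty set because $\sigma_0=1$.

Each $x\in S$ lies in a kept cube $Q$. By (L1), $v=(Q,\operatorname{sgn}F(x))$ is a vertex, and it has $h_v(x)>0$.

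Whenever $h_v(x)>0$, we have
$$\|x-c_v\|<2r_v,\qquad\sigma_v\preceq\operatorname{sgn}F(x),\tag{9}$$
and the support of $\sigma_v$ has the form $\{i:|F_i(x)|>t\}$ for some $t\ge0$. For fixed $x$, sets of this form are nested. So the vertices with $h_v(x)>0$ have pairwise comparable labels, and they span a simplex of $K_2$. Define $\varphi(x)\in K_2$ by the barycentric coordinates $h_v(x)/\sum_wh_w(x)$.

**The first homotopy.** For $x\in S$ and $t\in[0,1]$, put
$$z_t(x)=(1-t)\,\psi(\varphi(x))+t\,(x,F(x)).$$
Let $\tau=\{v:h_v(x)>0\}$ and pick $v\in\tau$. By (7) and (9), both ends of this segment lie in the convex set $Z(c_v,8r_v)\subseteq U$. By $(*)$ and (9), the second component of $z_t(x)$ has sign $\sigma_\tau$ for $t=0$, and sign $\operatorname{sgn}F(x)$ for $t>0$. Both are in $A$. So $\rho(z_t(x))$ is a homotopy within $S$ from $g\iota\varphi$ to the identity.

**The second homotopy.** For a simplex $\tau$ of $K_2$, let $C(\tau)$ be the subcomplex of $K_{60}$ induced on the vertices $w$ such that
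$$\sigma_w\preceq\sigma_\tau\quad\text{and}\quad\|c_w-c_v\|\le24(r_v+r_w)\ \text{ for some vertex }v\text{ of }\tau .$$
Then $\tau\subseteq C(\tau)$, and $C(\tau')\subseteq C(\tau)$ for every face $\tau'$ of $\tau$. By (8) and (9), we also have $\varphi(g(\tau))\subseteq C(\tau)$.

Let $b$ be a vertex of $\tau$ with label $\sigma_\tau$. For $w$ and $v$ as above, $\sigma_w\preceq\sigma_b$, and (6) gives
$$\|c_w-c_b\|\le24(r_v+r_w)+2(r_v+r_b)\le24r_w+54r_b .$$
So $b$ is adjacent in $K_{60}$ to every other vertex of $C(\tau)$. Since simplices are defined by a condition on pairs, $C(\tau)$ is a cone with apex $b$. In particular it is contractible.

Now build a homotopy from $\iota$ to $\iota\varphi g\iota$ on each ball $\tau\times[0,1]$, by induction on $\dim\tau$, with values in $C(\tau)$. On the boundary of this ball the map is already defined and takes values in $C(\tau)$. It extends over the ball because $C(\tau)$ is contractible. ∎

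## 6. Cost and stability

Let $M$ be the number of kept cubes. Step 1 visits at most $2M$ cubes, and each has $\log_2(1/r)\le M$.

### Cost in terms of $M$

*Step 1.* Each entry of $F(c)$ and $dF(c)$ lies in $[-1,1]$. It has the form $\alpha/\sqrt\beta$, where $\alpha$ and $\beta$ are computable with $N^{O(1)}$ arithmetic operations. It can be compared with a rational number by squaring, so bisection approximates it in $O(\log(1/\eta))$ further steps.

The inequality $\tilde\delta>\theta$, with $\theta=2001r$, says that for each $L\in\mathcal L$ either $\|a_L\|>\theta$ or $J_LJ_L^{\mathsf T}-n^2\theta^2\,\mathrm{Id}$ is positive definite. Gaussian elimination decides this with $|\mathcal L|\,n^{O(1)}$ operations.

*Step 2.* By (L3), there are at most $3^n$ candidates per cube. The polytope (4) is nonempty exactly when it has an extreme point. Trying all $n$-subsets of its inequalities, including those defining $Q$, costs $(q+n)^{O(n)}$.

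*Step 3.* Testing whether a label lies in $A$ costs $O(\operatorname{size}(\Phi))$. By (6), a neighbour of $v$ in $K_{60}$ has radius between $r_v/2$ and $2r_v$. Its centre therefore lies in the lattice $\frac{r_v}2\mathbb Z^{n+1}$, within distance $180r_v$ of $c_v$. Distinct kept cubes have distinct centres, so $v$ has at most $3^n\,721^{n+1}$ neighbours. Hence there are at most $2^{O(n^2)}M$ simplices of dimension at most $n+1$. We list them by testing the sets of at most $n+1$ neighbours of each vertex.

*Step 4.* Let the $j$ columns of a matrix $B$ be a basis of the $k$-cycles of $K_2$, written as chains of $K_{60}$. Let $\partial$ be the boundary matrix on the $(k+1)$-chains of $K_{60}$. The required image is
$$\mathbb Z^j\big/\{z\in\mathbb Z^j:Bz\in\operatorname{im}\partial\}.$$
The subgroup of relations is the projection to $\mathbb Z^j$ of the integer kernel of $(B\mid\partial)$. So three Smith normal forms give, in turn, $B$, the relations, and the rank and torsion coefficients of the image. By [KB], this takes time polynomial in the number of listed simplices.

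Adding up, and using $N\le q(D+1)^n$, we obtain
$$\operatorname{cost}\le\operatorname{size}(\Phi)\,2^{O(n^2)}(qD)^{O(n)}M^{O(1)}.\tag{10}$$

### Proof of Theorem 1(a)

Theorem 4 shows that the output is correct. Let $I(f)$ be the mean of $\delta^{-n}$ over $\mathbb S^n$. A kept cube has volume $(2r)^n$, so (5) gives
$$M\le2500^n\int_X\delta(x)^{-n}\,dx\le n^{O(n)}I(f).\tag{11}$$
For the second inequality, project $X$ radially onto $\mathbb S^n$. The Jacobian is $|x|^{-n-1}$, we have $1\le|x|\le\sqrt{n+1}$, and $\delta(x)\ge\delta(x/|x|)/|x|$ by Lemma 2(b).

Lemma 2(b) also gives $I(f)\le(2n\Lambda\kappa)^n$. Substituting into (11) and (10) proves (a). ∎

### Proof of Theorem 1(c)

The coefficients enter only through the dyadic approximations $a$ and $J$. The proofs above hold for **any** approximations within the tolerance $\eta$, and all later steps use exact integer arithmetic. By (5) and Lemma 2(b), every visited cube has $r\ge(nD\kappa)^{-O(1)}$, so $\eta\ge(N\kappa)^{-O(1)}$.

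It remains to bound the floating-point error. With $u=c/|c|$ and $h=f_i/\|f_i\|_W$,
$$\Lambda F_i(c)=h(u),\qquad\Lambda\,\partial_jF_i(c)=\frac{\partial_jh(u)-d_i\,h(u)\,u_j}{|c|}.$$
Expanded into monomials, each expression is a sum of at most $2N$ terms. Their absolute values add up to at most $2D$. To see this, replace the coefficients of $h$ and the coordinates of $u$ by their absolute values, and use the bounds $|h(u)|\le1$ and $|\partial_jh(u)|\le d_i$ given by the tensor representation in Lemma 2.

Each term is computed using only products, quotients, square roots and sums of nonnegative numbers. With unit roundoff $\varepsilon$, it therefore has relative error $N^{O(1)}\varepsilon$, including the rounding of the input. The absolute error of the sum is then $N^{O(1)}\varepsilon$ as well. So $O(\log(N/r))$ bits meet the tolerance on a cube of radius $r$, and this is $O(\log(N\kappa))$. The precision can be chosen cube by cube, without knowing $\kappa$. ∎

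## 7. Random input: proof of Theorem 1(b)

We will show that
$$\mathbb E\,I(f)\le N^{O(n)}.\tag{12}$$
This suffices. If the Lipschitz function $\delta$ had a zero on the $n$-dimensional set $X$, then $\int_X\delta^{-n}$, and hence $I(f)$, would be infinite. So (12) implies that $\delta>0$ almost surely, and the algorithm terminates with the correct output. By (11) and Markov's inequality, $M\le N^{O(n)}t$ with probability at least $1-1/t$. Now (10) gives (b).

**Reduction to one point.** The function $\delta$ depends only on the normalized forms $f_i/\|f_i\|_W$. So we may take $f_1,\dots,f_q$ to be independent standard Gaussians for the Weyl norm.

Both their joint law and $I(f)$ are invariant under orthogonal changes of variables. Hence $\mathbb E\,I(f)$ is the same for every nonzero linear form $f_0$, and we may take $f_0$ to be an independent standard Gaussian too. The proof of Lemma 2 applies to any tuple of nonzero forms of these degrees. With $e_0=(1,0,\dots,0)$, Fubini's theorem and invariance now give
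$$\mathbb E\,I(f)=\mathbb E\,\delta(e_0)^{-n}\le(2n\Lambda)^n\,\mathbb E\,Y^n,\qquad Y=\max_{L\in\mathcal L}\kappa(f_L,e_0).\tag{13}$$

**The tail at one point.** Fix $L\in\mathcal L$ with $\ell$ elements. The entries of the vector $f_L(e_0)$ and of the $\ell\times n$ matrix $G=\Delta^{-1}\mathrm D_{e_0}f_L$ are distinct Weyl-orthonormal coordinates of $f_L$. So they are independent standard normal variables.

The number $\kappa(f_L,e_0)$ is invariant under scaling of $f_L$, so it is independent of $\|f_L\|_W$. Since $\mathbb E\|f_L\|_W^2\le2N$, we have $\|f_L\|_W\le2\sqrt N$ with probability at least $1/2$. Thus, for $t>0$ and $\varepsilon=2\sqrt N/t$,
$$\Pr\big(\kappa(f_L,e_0)\ge t\big)\le2\,\Pr\big(|f_L(e_0)|\le\varepsilon\big)\,\Pr\big(s(G)\le\varepsilon\big).$$

A standard normal variable lies in $[-\varepsilon,\varepsilon]$ with probability at most $\varepsilon$. So the first probability on the right is at most $\varepsilon^\ell$.

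Suppose that $|G^{\mathsf T}w|\le\varepsilon$ for some $w$ with $|w|=1$. Dividing by the coordinate of $w$ of largest absolute value shows that some row of $G$ is within $\sqrt\ell\,\varepsilon$ of the span of the other rows. This span has codimension at least $n+1-\ell$. Conditioning on the other rows shows that the second probability is at most $\ell(\sqrt\ell\,\varepsilon)^{n+1-\ell}$.

Summing over $L\in\mathcal L$, and using $2\ell\le2^{n+1}$, we obtain
$$\Pr(Y\ge t)\le(\beta/t)^{n+1},\qquad\beta=4(q+1)\sqrt{(n+1)N}.$$
Therefore
$$\mathbb E\,Y^n\le\beta^n+\int_\beta^\infty nt^{n-1}(\beta/t)^{n+1}\,dt=(n+1)\beta^n .$$
Since $n$, $\Lambda$ and $\beta$ are all $N^{O(1)}$, inequality (13) gives (12). This completes the proof of Theorem 1. ∎

## References

* [Ba] S. Basu, Computing the first few Betti numbers of semi-algebraic sets in single exponential time, *J. Symbolic Comput.* 41 (2006).
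* [BCL] P. Bürgisser, F. Cucker, P. Lairez, Computing the homology of basic semialgebraic sets in weak exponential time, *J. ACM* 66 (2019); arXiv:1706.07473.
* [BCT1] P. Bürgisser, F. Cucker, J. Tonelli-Cueto, Computing the homology of semialgebraic sets. I: Lax formulas, *Found. Comput. Math.* 20 (2020); arXiv:1807.06435.
* [BCT2] P. Bürgisser, F. Cucker, J. Tonelli-Cueto, Computing the homology of semialgebraic sets. II: General formulas, *Found. Comput. Math.* 21 (2021); arXiv:1903.10710.
* [Bj] A. Björner, Topological methods, in *Handbook of Combinatorics*, Elsevier, 1995.
* [BK] S. Basu, N. Karisani, Efficient simplicial replacement of semi-algebraic sets, arXiv:2009.13365.
* [BKY] M. Burr, F. Krahmer, C. Yap, Continuous amortization: a non-probabilistic adaptive analysis technique, ECCC report TR09-136 (2009).
* [BW] J.-D. Boissonnat, M. Wintraecken, The topological correctness of PL approximations of isomanifolds, *Found. Comput. Math.* 22 (2022).
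* [CEH] D. Cohen-Steiner, H. Edelsbrunner, J. Harer, Stability of persistence diagrams, *Discrete Comput. Geom.* 37 (2007).
* [CET1] F. Cucker, A. A. Ergür, J. Tonelli-Cueto, Plantinga–Vegter algorithm takes average polynomial time, *Proc. ISSAC* (2019).
* [CET2] F. Cucker, A. A. Ergür, J. Tonelli-Cueto, Functional norms, condition numbers and numerical algorithms in algebraic geometry, arXiv:2102.11727.
* [CKS] F. Cucker, T. Krick, M. Shub, Computing the homology of real projective sets, *Found. Comput. Math.* 18 (2018); arXiv:1602.02094.
* [CL] F. Chazal, A. Lieutier, Stability and computation of topological invariants of solids in $\mathbb R^n$, *Discrete Comput. Geom.* 37 (2007).
* [CO] F. Chazal, S. Oudot, Towards persistence-based reconstruction in Euclidean spaces, arXiv:0712.2638.
* [GV] A. Gabrielov, N. Vorobjov, Approximation of definable sets by compact families, and upper bounds on homotopy and homology, *J. London Math. Soc.* 80 (2009).
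* [Han] J. Han, An adaptive grid algorithm for computing the homology group of semialgebraic set, arXiv:1903.02388.
* [KB] R. Kannan, A. Bachem, Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix, *SIAM J. Comput.* 8 (1979).
* [NSW] P. Niyogi, S. Smale, S. Weinberger, Finding the homology of submanifolds with high confidence from random samples, *Discrete Comput. Geom.* 39 (2008).
* [SS] J. T. Schwartz, M. Sharir, On the "piano movers" problem. II, *Adv. in Appl. Math.* 4 (1983).
* [TC] J. Tonelli-Cueto, *Condition and Homology in Semialgebraic Geometry*, doctoral thesis, TU Berlin, 2019.
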